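\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{A short proof that Delaunay-graphs of pseudo-disks\\ have aligned plane drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keszegh and P\'alv\"olgyi showed that the Delaunay-graph of a finite point set with respect to a finite family of pseudo-disks can be drawn without crossings so that no edge leaves a pseudo-disk containing its two ends. We give a short proof of this theorem. It keeps the pseudo-disks fixed and rests on a single rerouting lemma for the edges.
\end{abstract}

\section{Introduction}

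The straight-line drawing of a Delaunay triangulation has no crossings, and each of its edges stays within any disk that covers the two endpoints. The second property comes from convexity. It is a notable fact that, if edges may bend, then both properties can be achieved for pseudo-disks, which need not be convex. This note gives a simple reason for this fact. We begin with the definitions, which are those of \cite{KP}.

\begin{defi}
Let $S$ be a finite set of points and $\F$ a family of regions in the plane. The \emph{Delaunay-graph} $\D(S,\F)$ has vertex set $S$, and $pq$ is one of its edges if some $F\in\F$ satisfies $F\cap S=\{p,q\}$.
\end{defi}

\begin{defi}
A \emph{Jordan region} consists of a simple closed curve and the bounded component of its complement. Jordan regions form a \emph{family of pseudo-disks} if no two of their boundaries have more than two common points.
\end{defi}

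For pseudo-disks the Delaunay-graph is planar, by a parity lemma of Buzaglo, Pinchasi and Rote \cite{BPR} and the Hanani--Tutte theorem. When the pseudo-disks are convex, straight segments give a plane drawing, as shown by Matou\v{s}ek, Seidel and Welzl \cite{MSW}. In general, however, planarity alone says nothing about where the edges run.

\begin{defi}
A drawing of a graph on $S$ is \emph{aligned} with $\F$ if, whenever a member of $\F$ contains both ends of an edge, it contains the whole edge.
\end{defi}

\begin{thm}[Keszegh and P\'alv\"olgyi \cite{KP}]\label{thm:main}
Let $\F$ be a finite family of pseudo-disks and let $S$ be a finite set of points, none of which lies on the boundary of a member of $\F$. Then $\D(S,\F)$ has a plane drawing that is aligned with $\F$.
\end{thm}

The theorem was applied to colorings of Delaunay-edges in \cite{AKP}. Its proof in \cite{KP} first shrinks the pseudo-disks until they form no empty lens. It then finds, for each edge, a curve that crosses every relevant boundary at most once, and finally makes these curves disjoint. The middle step depends on the fact that pseudo-disks with a common point behave like star-shaped regions \cite{ANPPSS}, which also follows from the sweeping theorem \cite{SH} (see \cite{DGRR} for a recent proof of the latter). Two shortcuts are mentioned in \cite{KP}, one through Levi's enlargement lemma and one through splitting the vertices. Both still start with the removal of lenses.

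We use none of these tools. Our starting point is that if an arc leaves a pseudo-disk $F$ and comes back to it, then the pocket enclosed between the arc and $F$ lies in \emph{every} pseudo-disk that contains the arc. An edge can therefore be moved across such a pocket without losing any containment it already has. This lets us treat the pseudo-disks one at a time, and the same move serves both to make room for a new edge and to align the finished drawing.

The closest earlier argument is that of Kratochv\'il and Ueckerdt \cite{KU}, who connect pairwise disjoint point sets by disjoint curves, each within its own pseudo-disk. They also insert the curves one by one and reroute the old ones, and part (i) of Lemma~\ref{lem:pocket} below is essentially their Lemma~3.1. Part (ii) is a form of the familiar fact that the union of two overlapping pseudo-disks has no hole. Pyrga and Ray \cite{PR} draw edges without crossings inside their defining regions for more general families, if multiple copies of an edge are allowed. Reducing crossings at an innermost bigon or half-bigon is a classical technique for curves on surfaces \cite[Section~1.2]{FM}, and the lens removal of \cite{KP} is an instance of it. Our contribution is to apply this technique between the edges and a single boundary, on the outer side of that boundary only, where it cannot harm alignment.

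As in \cite{KP}, the boundaries may be arbitrary Jordan curves. They may touch, and any number of them may pass through one point. The only results we quote are textbook facts about the topology of the plane.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

A finite graph embedded in the plane can be mapped onto a union of finitely many segments by a homeomorphism of the plane. This is a standard consequence of the Schoenflies theorem; see \cite[Chapter~10]{Moise}. The boundaries of the members of $\F$ form such a graph, and Theorem~\ref{thm:main} is invariant under homeomorphisms. So we may assume that every pseudo-disk is a simple polygon. All arcs and drawings below are polygonal, and $F^\circ$ denotes the interior of $F$.

\begin{defi}
Let $F\in\F$, and let $\alpha$ be an arc that meets $\partial F$ exactly in its two endpoints. If $\alpha$ runs inside $F$, it is a \emph{chord} of $F$, and it cuts $F$ into two polygons, its \emph{sides}. If $\alpha$ runs outside $F$, it is an \emph{ear} of $F$. Then $\alpha\cup\partial F$ has exactly one bounded face other than $F^\circ$, whose closure is the \emph{pocket} of $\alpha$. The pocket is bounded by $\alpha$ and an arc of $\partial F$, its \emph{base}.
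\end{defi}

The first lemma holds all that we need to know about pseudo-disks.

\begin{lem}\label{lem:pocket}
Let $F,G\in\F$ and let $\alpha$ be an arc contained in $G^\circ$.
\begin{itemize}
\item[(i)] If $\alpha$ is a chord of $F$, then one of its sides is contained in $G$.
\item[(ii)] If $\alpha$ is an ear of $F$, then its pocket is contained in $G^\circ$.
\end{itemize}
\end{lem}

\begin{proof}
As the complement of $G$ is connected and unbounded, the inside of any Jordan curve in $G$ lies in $G^\circ$. The ends of $\alpha$ divide $\partial F$ into two arcs $\beta$ and $\beta'$. These ends are in $G^\circ$, so $F\neq G$, and $\partial G$ meets $\beta$ and $\beta'$ at most twice in total. If either arc meets $\partial G$ at most once, then it lies in $G$, since leaving $G$ and returning takes two points of $\partial G$.

For (i), one of $\beta,\beta'$ thus lies in $G$, and together with $\alpha$ it bounds a side.

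For (ii), let $\beta$ be the base, and suppose that it contains a point $x\in\partial G$. Then $\beta'\subset G$, so the inside of $\alpha\cup\beta'$ lies in $G^\circ$. But the inside of this curve contains all of $\beta$ except its ends, and in particular $x$, a contradiction. Hence $\alpha\cup\beta\subset G^\circ$, and so the whole pocket lies in $G^\circ$.
\end{proof}

For every edge $e=pq$ of $\D(S,\F)$ fix a pseudo-disk $D_e\in\F$ with $D_e\cap S=\{p,q\}$. We do not distinguish an edge from the arc that represents it.

\begin{defi}
A \emph{good drawing} is a plane drawing of $S$ and some of the edges of $\D(S,\F)$ in which every drawn edge $e$ lies in $D_e^\circ$. A \emph{safe redrawing} of it is a plane drawing of the same graph on $S$ such that, for all $G\in\F$, every edge that lay in $G^\circ$ still lies in $G^\circ$.
\end{defi}

A safe redrawing of a good drawing is good, and a sequence of safe redrawings is safe.

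A drawing is \emph{transversal} to $F\in\F$ if it meets $\partial F$ in finitely many points, each of which is a proper crossing of an edge with $\partial F$. The crossings then cut the edges into \emph{pieces}, which along each edge are alternately inside and outside $F$. Every piece is a chord, is an ear, or has an end in $S$. By a \emph{face} we always mean a face of the plane graph formed by the drawing together with $\partial F$. We use two basic properties of polygonal plane graphs (see, e.g., \cite[Chapter~4]{Diestel}): if the boundary of a face contains an inner point of a piece, then it contains the entire piece, and any two points on the boundary of a face can be joined by an arc through that face.

The next lemma is the heart of the proof.

\begin{lem}\label{lem:noears}
For every $F\in\F$, every good drawing has a safe redrawing that is transversal to $F$ and in which no piece is an ear.
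\end{lem}

\begin{proof}
A small generic perturbation of the bends (adding a bend to each straight edge) is safe and makes the drawing transversal to $F$. Among all safe redrawings transversal to $F$, take one with the fewest crossings with $\partial F$.

Suppose that some piece is an ear. Choose such a piece $\alpha$ whose pocket $P$ has the least area. Let $\beta$ be the base of $P$, and let $e$ be the edge containing $\alpha$. By Lemma~\ref{lem:pocket}(ii),
\begin{equation}\label{eq:safe}
P\subset G^\circ\quad\text{for every $G\in\F$ with $e\subset G^\circ$, and in particular for $G=D_e$.}
\end{equation}
A piece that meets $P^\circ$ can cross neither $\alpha$ nor $\beta$, so it lies in $P$. It is not an ear, as its pocket would be a proper part of $P$. Therefore
\begin{equation}\label{eq:end}
\text{every piece that meets $P^\circ$ has an end in $S\cap P$.}
\end{equation}
We now reroute $e$ safely and with fewer crossings, which will be a contradiction. See Figure~\ref{fig:cases}.

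\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\fill[black!12] (0,-1) rectangle (5,0);
\draw (0,0)--(5,0);
\draw[very thick] (1,-1)--(1,1)--(1.6,1.6)--(3.4,1.6)--(4,1)--(4,-1);
\draw[very thick,dashed] (1,-0.3)--(4,-0.3);
\node at (0.4,-0.55) {$F$};
\node at (0.7,0.8) {$\alpha$};
\node at (2.5,0.25) {$\beta$};
\node at (2.5,1) {$P$};
\node at (2.5,-1.4) {Case 1};
\end{scope}
\begin{scope}[xshift=6.5cm]
\fill[black!12] (0,-1) rectangle (5,0);
\draw (0,0)--(5,0);
\draw[very thick] (1,-1)--(1,1)--(1.6,1.6)--(3.4,1.6)--(4,1)--(4,-0.6)--(3.2,-0.6)--(3.2,0.35)--(2.6,0.7);
\draw (2.6,0.7)--(2,-1);
\draw[very thick,dashed] (2.6,1.6)--(2.6,0.7);
\fill (2.6,0.7) circle (2.3pt);
\node at (2.3,0.8) {$v$};
\node at (2.6,1.85) {$z$};
\node at (0.4,-0.55) {$F$};
\node at (0.7,0.8) {$\alpha$};
\node at (1.6,0.65) {$\Phi$};
\node at (2.5,-1.4) {Case 2};
\end{scope}
\end{tikzpicture}
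\caption{Rerouting the thick edge $e$ along the dashed arc.}
\label{fig:cases}
\end{figure}

\begin{itemize}
\item Case 1. The pocket $P$ contains no point of $S$.

By \eqref{eq:end} the drawing avoids $P^\circ$, so by transversality it meets $\beta$ only at the two ends of $\alpha$. Cut $e$ just beyond these ends, inside $F$, and replace the portion between the cuts by an arc that follows $\beta$ closely within $F^\circ$. If this arc is close enough to $\beta$, then the drawing remains plane, and by \eqref{eq:safe} the change is safe. Two crossings disappear.

\item Case 2. The pocket $P$ contains a point of $S$.

Let $\Phi\subset P$ be the face next to $\alpha$. The points of $S\cap P$ lie in $P^\circ$, so $\Phi\ne P^\circ$, and the boundary of $\Phi$ meets $P^\circ$. It does so in a point of $S$ or in an inner point of a piece. Either way, using \eqref{eq:end}, the boundary of $\Phi$ contains a point $v\in S\cap P$. Since $P\subset D_e$, the point $v$ is an endpoint of $e$. Pick an inner point $z$ of $\alpha$, and replace the portion of $e$ between $z$ and $v$ by an arc through $\Phi$. The drawing remains plane, and by \eqref{eq:safe} the change is safe. The crossing at one end of $\alpha$ disappears, and no new crossing arises.\qedhere
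\end{itemize}
\end{proof}

An edge without ears cannot return to $F$ after leaving it. This gives the following.

\begin{obs}\label{obs:noears}
In the drawing provided by Lemma~\ref{lem:noears}, an edge with both endpoints in $F$ lies in $F^\circ$, and an edge with at least one endpoint in $F$ contains no chord of $F$.
\end{obs}

We first use this to draw all the edges, and then to align them.

\begin{lem}\label{lem:good}
There is a good drawing of the whole graph $\D(S,\F)$.
\end{lem}

\begin{proof}
We start with no edges and add them one at a time. Suppose that $e=pq$ is missing from a good drawing, and apply Lemma~\ref{lem:noears} with $F=D_e$. It suffices to find a face in $F$ with both $p$ and $q$ on its boundary.

Consider a piece that is a chord, belonging to an edge $f$. By Observation~\ref{obs:noears}, neither $p$ nor $q$ is an endpoint of $f$, so neither lies in $D_f$. By Lemma~\ref{lem:pocket}(i), one side of the chord lies in $D_f$. Call this side a \emph{cap}; it contains neither $p$ nor $q$. The chords are pairwise disjoint and no two caps cover $F$, so any two caps are nested or disjoint. Cutting off the maximal caps from $F$ thus leaves a polygon whose interior contains $p$ and $q$ and meets no chord. Join $p$ to $q$ by an arc $\pi$ in this interior.

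Let $X_p$ consist of $p$ and the pieces ending at $p$, and define $X_q$ likewise. These sets are disjoint, as $e$ is not yet drawn. Since $F\cap S=\{p,q\}$ and $\pi$ avoids the chords, $\pi$ meets the drawing only in $X_p\cup X_q$. Between its last point in $X_p$ and its next point in $X_q$, the arc $\pi$ runs in a single face, which is contained in $F^\circ$. The boundary of this face contains $p$ or an inner point of a piece ending at $p$, so it contains $p$. For the same reason it contains $q$. We draw $e$ through this face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the good drawing from Lemma~\ref{lem:good}, and apply Lemma~\ref{lem:noears} once for each $F\in\F$, in any order. After the step for $F$, every edge with both endpoints in $F$ lies in $F^\circ$, by Observation~\ref{obs:noears}. All later redrawings are safe, so these edges stay in $F^\circ$. The final drawing is therefore plane and aligned with $\F$.
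\end{proof}

\section{Discussion}

\subsection{More general families}

Once the regions are polygons, the bound on the number of common boundary points enters only through Lemma~\ref{lem:pocket}. The two parts of that lemma match the two obstructions described in \cite{KP}. Part (i) keeps an old edge from separating the ends of a new one. It fails for thin neighborhoods of crossing segments, whose Delaunay-graph can be $K_5$. Part (ii) makes rerouting safe. It fails for two regions whose union surrounds a hole, and if $S$ consists of two points in different components of their intersection, then even a single edge cannot be aligned.

\subsection{Infinite pseudo-disk families}

We used the finiteness of $\F$ to pass to polygons, to perturb arcs safely, and to finish the last step. The assumption cannot be dropped, as an example with three points in \cite{KP} shows.

\subsection{Planar supports}

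A \emph{planar support} is a planar graph on $S$ in which $F\cap S$ induces a connected subgraph for every $F\in\F$. In \cite{KP} the existence of a planar support with an aligned plane drawing is deduced from Theorem~\ref{thm:main} and a lemma of Pinchasi \cite{Pin}. That deduction uses only the statement of the theorem, so it too no longer needs the lens-removal lemma or the transversal curves of \cite{KP}.

\end{document}
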